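\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Genus $4$ in characteristic $3$]{A period model for the moduli space of genus four curves in characteristic three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kondo's ball quotient model for genus four curves is built from cyclic triple covers of a quadric. In characteristic three these covers are inseparable and no longer determine the curve. We give a replacement for Kondo's theorem at this prime: an explicit dense open subset of $M_4$ is a finite quotient of an explicit open subset of a $\bP^4$-bundle over a fivefold of Deligne--Lusztig type. The Cartier operator can be read off from the period point. In particular, on this open set the curves of $3$-rank zero correspond to sets of ten distinct nonzero numbers, up to scaling, whose power sums vanish in degrees $1,2,5,14$ and not in degree $41$. They form a rational fivefold.
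\end{abstract}

\maketitle

\section*{Introduction}
A general curve of genus four is the zero locus of a form $f$ of bidegree $(3,3)$ on $\bP^1\times\bP^1$. Over the complex numbers, Kondo \cite{kondo} used the periods of the $K3$ surface $z^3=f$ to identify the moduli space of such curves with an arrangement complement in a nine-dimensional ball quotient. Casalaina-Martin, Jensen and Laza \cite{cmjl} then described the boundary of this model by GIT; see \cite{adllz} for recent developments. Kudla and Rapoport \cite{kr} raised the question of extending Kondo's period map over rings of integers, and Achter \cite{achter} did so after inverting small primes. The subject of this paper is the prime $3$, where the construction breaks down. There the forms $f$ and $f+g^3$ define the same surface, so four of the nine moduli are lost.

We construct a period map that retains all nine moduli. In characteristic $3$ the form $f$ has a well-defined differential, which in general has ten simple zeros. Normalize the fibers of $\calO(1,1)$ at these points by square roots of the Hessian. The values of the $(1,1)$ forms then span a four-dimensional subspace $\Lambda\subset k^{10}$, and the values of $f$ give a vector $w\in k^{10}$. We show that $\Lambda$ is totally isotropic and that $w\in\Lambda+F\Lambda$, where $F$ is the Frobenius map. Our main result (Theorem \ref{mainthm}) is that the pair $(\Lambda,[w])$ determines the curve, and that the pairs which occur are those satisfying a short list of explicit conditions. We also show that the Cartier operator is projection along $w$ followed by $F^{-1}$ (Theorem \ref{thmcartier}). This gives equations for the $3$-rank strata, and a parameterization of the curves of $3$-rank zero (Corollary \ref{corzero}).

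The closest earlier work is that of Shimada and Zhang \cite{sz}, who studied the surfaces $z^3=f$ in characteristic $3$ as supersingular $K3$ surfaces with ten cusps. The lattice $U(3)\oplus A_2^{\oplus10}$, and the use of ternary codes to describe its overlattices, are theirs. The idea of describing a curve by the critical values of its equation occurs for plane quartics in characteristic $2$ in work of Wall \cite{wall} and Nart--Ritzenthaler \cite{nr}. To determine the image of the period map we use Ogus' crystalline periods \cite{ogus79,ogus83}, in the form proved for $p=3$ by Bragg and Lieblich \cite{bl}. We connect these periods to $\Lambda$ through the differential forms on inseparable covers used by Koll\'ar \cite{kollar}.

The scope of the result is limited in two ways. It concerns curves on a smooth quadric whose equation has nondegenerate critical points and satisfies $f_{xy}\ne0$; we do not extend the period map to the rest of $M_4$. It is also specific to one characteristic, and it does not settle the larger open problems on $M_4$, such as the existence of a complete surface in it.

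\subsection*{Outline}
Section \ref{sectprelim} contains the facts we need about critical points, including the identity relating them to the Cartier operator. In section \ref{sectperiod} we define the period space and prove that the period map is an open immersion. In section \ref{sectk3} we relate $\Lambda$ to the crystalline period of Kondo's surface. In the final section we determine the image of the period map and describe the $3$-rank strata.

\subsection*{Notation and conventions}
The field $k$ is algebraically closed of characteristic $3$. We put $Q=\bP^1\times\bP^1$, $L=\calO_Q(1,1)$ and $E=H^0(Q,L)$. Sections of powers of $L$ are written as polynomials in affine coordinates $x,y$. The form $\Omega=dx\wedge dy$ gives an $\SL(2)\times\SL(2)$-equivariant isomorphism $\omega_Q\cong L^{-2}$.

The space $V=k^{10}$ carries the form $\langle u,v\rangle=\sum u_iv_i$ and the map $F(v_i)=(v_i^3)$. A vector is \emph{rational} if it lies in $\bF_3^{10}$, and its \emph{weight} is the number of its nonzero coordinates. We use freely that an $F$-stable subspace has a rational basis. The group $W=\{\pm1\}^{10}\rtimes S_{10}$ acts on $V$ by signed permutations.

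\section{Preliminaries on $(3,3)$ forms in characteristic $3$}\label{sectprelim}

\subsection{Critical points}
The transition functions of $L^3$ are cubes. Hence every $f\in H^0(Q,L^3)$ has a differential
$$df=(f_x,f_y)\in H^0(\Omega^1_Q\otimes L^3)=H^0(\calO(1,3))\oplus H^0(\calO(3,1)).$$
The kernel of $d$ is spanned by $1,x^3,y^3,x^3y^3$. We call $f$ a \emph{Morse form} if the zero scheme $Z$ of $df$ is finite and reduced. In that case $Z$ consists of $(1,3)\cdot(3,1)=10$ points. At each $P\in Z$ the Hessian $h=f_{xy}^2-f_{xx}f_{yy}$ is a well-defined nonzero element of $(\omega_Q^2\otimes L^6)_P=L^2_P$. The curve $f=0$ is smooth if and only if $f$ has no zero on $Z$.

The sections of $L^3$ generate $2$-jets, so having a degenerate critical point at a given point of $Q$ imposes three conditions. Thus a general $f$ is Morse. We denote by
$$M_4^\circ\subset M_4$$
the dense open set of smooth curves defined on $Q$ by a Morse form with $f_{xy}\neq0$.

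\begin{lemma}\label{lemZ}
Let $f$ be a Morse form.
\begin{enumerate}
\item $H^0(I_Z(2,2))=0$, and $H^0(I_Z(1,3))$ and $H^0(I_Z(3,1))$ are spanned by $f_x$ and $f_y$ respectively.
\item $\sum_{P\in Z}a(P)/h(P)=0$ for every $a\in H^0(L^2)$.
\item There is no $g\in E$ such that $f-g^3$ vanishes on $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the Koszul resolution
$$0\to\calO(-4,-4)\to\calO(-1,-3)\oplus\calO(-3,-1)\to I_Z\to0,$$
since $H^1(\calO(-2,-2))=H^1(\calO(-3,-1))=H^1(\calO(-1,-3))=0$.

Part (2) is the global residue theorem for $a\Omega/(s_1s_2)$, with $(s_1,s_2)=(f_x,f_y)$. For a transversal pair of sections of $\calO(1,3)$ and $\calO(3,1)$ with $s_1=0$ smooth, this is the residue theorem on that curve. The case of an arbitrary transversal pair follows by specialization.

For (3), the curve $f-g^3=0$ would be reduced and would have ten singular points. A reduced $(3,3)$ curve has arithmetic genus $4$ and at most six components, so it has at most $4+6-1=9$ singular points.
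\end{proof}

\subsection{The Cartier operator}
Put $\psi=\partial_x^2\partial_y^2$. This operator sends $x^ay^b$ to $x^{a-2}y^{b-2}$ if $a\equiv b\equiv2\pmod3$, and to zero otherwise. For $l\in E$ we can therefore define
$$\varphi(l)=\psi(lf)\in k,\qquad \calC(l)=\psi(lf^2)^{1/3}\in E.$$
The linear form $\varphi$ records the coefficients of $x^ay^b$ in $f$ for $a,b\in\{1,2\}$. Thus $\varphi=0$ if and only if $f_{xy}=0$. If the curve $C=\{f=0\}$ is smooth, then $l\mapsto\Res(l\Omega/f)$ identifies $E$ with $H^0(C,\omega_C)$. Under this identification $\calC$ is the Cartier operator of $C$, by the formula of St\"ohr and Voloch \cite{sv}.

\begin{proposition}\label{propid}
For every $l\in E$ and every critical point $P$ of $f$,
$$\calC(l)(P)^3=h(P)\,l(P)-\varphi(l)\,f(P).$$
\end{proposition}

\begin{proof}
The map $g\Omega\mapsto\psi(g)^{1/3}\Omega$ is the Cartier operator of $Q$, so the statement is equivariant for $\SL(2)\times\SL(2)$. We may therefore take $P=(0,0)$. Write $f=f(P)+g$, with $g=ax^2+bxy+cy^2+\cdots$. Since $\psi(l)=0$, we have $\psi(lg)=\varphi(l)$, and hence
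$$\psi(lf^2)=2f(P)\varphi(l)+\psi(lg^2).$$
The value of $\psi(lg^2)$ at $P$ is the coefficient of $x^2y^2$ in $lg^2$. This coefficient is $l(P)(b^2+2ac)=l(P)(b^2-4ac)=l(P)h(P)$.
\end{proof}

\section{The period map for genus $4$ curves}\label{sectperiod}

\subsection{The period space}
Let $\calD$ be the variety of totally isotropic four-dimensional subspaces $\Lambda\subset V$ with $\dim(\Lambda+F\Lambda)=5$. It is a union of Deligne--Lusztig varieties in an orthogonal Grassmannian. Our period space is the $\bP^4$-bundle
$$\calP=\{(\Lambda,[w])\mid\Lambda\in\calD,\ 0\ne w\in\Lambda+F\Lambda\}.$$
We will also use the scheme
$$Y=\Big\{[v]\in\bP^9\ \Big|\ \sum v_i^2=\sum v_i^4=\sum v_i^{10}=\sum v_i^{28}=0\Big\}.$$
Its equations say that $\langle v,F^jv\rangle=0$ for $0\le j\le3$.

For $\Lambda\in\calD$ put $\Lambda^{(j)}=\Lambda\cap F^{-1}\Lambda\cap\dots\cap F^{-j}\Lambda$. The subspace $\Lambda^{(j+1)}$ is the intersection of $\Lambda^{(j)}$ with the hyperplane $F^{-j}\Lambda^{(1)}$ of $F^{-j}\Lambda$. It also equals $\Lambda^{(j)}\cap F^{-1}\Lambda^{(j)}$. So the dimension drops by exactly one at each step, until an $F$-stable subspace is reached. Consequently,
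\begin{equation}\label{eqflag}
\text{either }\dim\Lambda^{(j)}=4-j,\text{ or }\Lambda^{(j)}\text{ is $F$-stable.}
\end{equation}

\begin{proposition}\label{propD}
The scheme $Y$ is an integral fivefold, and $\calD$ is a smooth irreducible fivefold. The subspaces containing no nonzero rational vector form a dense open subset $\calD'\subset\calD$. Each of them has a basis $v,Fv,F^2v,F^3v$ with $[v]\in Y$.
\end{proposition}

\begin{proof}
The gradients of the equations of $Y$ are $2v,Fv,F^2v,F^3v$. They are dependent only if $v$ lies in an $F$-stable subspace of dimension at most $3$. Thus $Y$ is a complete intersection whose singular locus has dimension at most $2$. It is normal and connected, hence integral.

Let $G$ be the variety of isotropic four-dimensional subspaces of $V$, and let $O\subset G\times G$ be the set of pairs $(\Lambda,\Lambda')$ with $\dim(\Lambda\cap\Lambda')=3$. For fixed $\Lambda'$, such a $\Lambda$ is given by a hyperplane $T\subset\Lambda'$ and an isotropic line in $T^\perp/T$ other than $\Lambda'/T$. So the second projection $O\to G$ is smooth of relative dimension $3+2=5$. Since $dF=0$, the graph of $F$ meets $O$ transversally. Hence $\calD$ is smooth of pure dimension $5$.

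For a nonzero isotropic rational vector $b$, the same count in $b^\perp/b$ shows that the $\Lambda$ containing $b$ form a subvariety of dimension $4$. So $\calD'$ is open and dense. If $\Lambda\in\calD'$, then $\Lambda^{(3)}$ is a line $kv$. The vectors $v,\dots,F^3v$ lie in $\Lambda$. They are independent, since otherwise they would span an $F$-stable subspace. Thus $\calD'$ is the image of an open subset of $Y$, and $\calD$ is irreducible.
\end{proof}

We now introduce the counterpart of Kondo's arrangement complement. Let $\calD^\circ\subset\calD$ be the open set defined by the following conditions:
\begin{itemize}
\item[(a)] $\Lambda$ is not orthogonal to any rational vector of weight $1$ or $2$;
\item[(b)] $\Lambda$ contains no rational vector of weight $3$;
\item[(c)] $\Lambda+F\Lambda$ is not totally isotropic.
\end{itemize}
Let $\calP^\circ\subset\calP$ be the open set where $\Lambda\in\calD^\circ$ and, in addition,
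\begin{itemize}
\item[(d)] $w\notin F\Lambda$, and $w_i\neq0$ for all $i$.
\end{itemize}

\subsection{The definition of the period map}
A \emph{marking} of a Morse form $f$ is an ordering $P_1,\dots,P_{10}$ of $Z$ together with elements $\eta_i\in L_{P_i}$ such that $\eta_i^2=h(P_i)$. The $\eta_i$ are taken up to a common sign. Given a marking, define
$$\rho:E\to V,\quad\rho(l)=\big(l(P_i)/\eta_i\big)_i,\qquad\Lambda=\rho(E),\qquad w=\big(f(P_i)/\eta_i^3\big)_i.$$
When $f$ is multiplied by a scalar, we multiply the $\eta_i$ by the same scalar. The pair $(\Lambda,[w])$ is then unchanged, and it is also unchanged by automorphisms of $Q$. Replacing $f$ by $f+g^3$ preserves the marking and $\Lambda$, and replaces $w$ by $w+F\rho(g)$.

The three parts of Lemma \ref{lemZ} show respectively that $\rho$ is injective, that $\Lambda$ is totally isotropic, and that $w\notin F\Lambda$. Dividing the identity of Proposition \ref{propid} by $\eta_i^3$ gives
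\begin{equation}\label{eqkey}
\rho(l)=F\rho(\calC l)+\varphi(l)\,w.
\end{equation}
So if $f_{xy}=0$ then $\Lambda=F\Lambda$. If $f_{xy}\ne0$ then $\Lambda+F\Lambda=F\Lambda\oplus kw$, and $(\Lambda,[w])\in\calP$.

Let $\widetilde M$ be the moduli stack of curves in $M_4^\circ$ with a marking. It is a torsor under $W/\{\pm1\}$ over the stack of curves in $M_4^\circ$, so it is smooth of dimension $9$. The construction above works in families and defines a $W$-equivariant \emph{period map}
$$\Phi:\widetilde M\to\calP.$$

\begin{proposition}\label{proptorelli}
The period map is an open immersion.
\end{proposition}

\begin{proof}
An automorphism of a marked curve preserves $\rho$ up to a scalar. It therefore acts trivially on the canonical space $\bP^3$, and is trivial. Both $\widetilde M$ and $\calP$ are smooth of dimension $9$. It thus suffices to show that $\Phi$ is injective on $R$-points for $R=k$ and $R=k[\epsilon]/(\epsilon^2)$. Note that Lemma \ref{lemZ}(1) remains valid over $R$, because a map of finite free $R$-modules that is injective modulo the maximal ideal is injective.

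Let $f$ and $f'$ be marked forms over $R$ with the same period. The automorphism $(\rho')^{-1}\rho$ of $E\otimes R$ induces a projective transformation of $\bP^3_R$ matching the points $P_i$ with the points $P_i'$. By Lemma \ref{lemZ}(1), $Q$ is the only quadric through either set of points, so the transformation preserves $Q$. After applying it we may assume that $P_i'=P_i$ and $\eta_i'=c\eta_i$, for a unit $c$ independent of $i$.

By Lemma \ref{lemZ}(1) again, $f'_x=af_x$ and $f_y'=bf_y$ for units $a,b$. Then $(a-b)f_{xy}=0$, so $a=b$. Rescale $f'$ so that $df'=df$. The Hessians now agree, so $c=\pm1$, and we may take $c=1$. The difference $f'-f$ is a combination of $1,x^3,y^3,x^3y^3$, and $w'-w$ is the same combination of the basis $F\rho(1),F\rho(x),F\rho(y),F\rho(xy)$ of $F\Lambda$. But $w'$ is a multiple of $w$, and $Rw\cap F\Lambda=0$. Hence $w'=w$ and $f'=f$.
\end{proof}

\section{Kondo's $K3$ surfaces in characteristic $3$}\label{sectk3}

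\subsection{The construction and its lattice}
For a Morse form $f$, let $\overline X\subset\bP^4$ be the triple cover $z^3=f$ of $Q$. It is a $(2,3)$-complete intersection. Its singularities lie over $Z$, and each has the \'etale local form $\zeta^3=uv$, which is of type $A_2$. The minimal resolution $X$ is a $K3$ surface (see \cite{sz}). Let $e_1,e_2$ be the pull-backs of the two rulings, let $H=e_1+e_2$, and let $R_i,R_i'$ be the exceptional curves over $P_i$. These classes span a lattice
$$N=U(3)\oplus A_2^{\oplus10}\subset\NS(X)$$
of rank $22$, so $X$ is supersingular.

The space $\overline N=3N^*/3N$ over $\bF_3$ has the basis $e_1,e_2$ and $r_i=R_i-R_i'$. We give it the form $\frac13(u\cdot u')\bmod3$. The $r_i$ are then orthonormal, and $e_1,e_2$ are a hyperbolic pair. Thus
$$\overline N\otimes k=V\oplus ke_1\oplus ke_2,$$
and $F$ extends to this space, fixing $e_1$ and $e_2$.

\subsection{A review of the theory of supersingular $K3$ surfaces}
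We will use the following three results.
\begin{itemize}
\item[(K1)] (Ogus \cite[\S\S1, 3--5]{ogus79}.) Let $X$ be a $K3$ surface with an embedding $N\subset\NS(X)$, and let $K$ be the kernel of $c_1:N\otimes k\to H^2_{dR}(X)$. Then $K$ is a totally isotropic six-dimensional subspace of $\overline N\otimes k$, and $\dim(K+FK)=7$. A class $D\in N^*$ lies in $\NS(X)$ if and only if the image of $3D$ in $\overline N$ lies in $K$.

\item[(K2)] (Ogus \cite{ogus83} for $p\ge5$, Bragg--Lieblich \cite{bl} for $p=3$.) Let $X$ be a supersingular $K3$ surface over $k((t))$, and let $H$ be a nef and big class. After a finite extension, $X$ extends to a smooth proper algebraic space over $k[[t]]$ whose special fiber is a $K3$ surface on which $H$ is nef.

\item[(K3)] (Saint-Donat \cite{sd}.) Let $H$ be a nef class with $H^2=6$ on a $K3$ surface. Then $|H|$ defines a birational morphism if and only if there is no class $D$ with $D^2=0$ and $D\cdot H\in\{1,2\}$. In that case the image is a normal $(2,3)$-complete intersection. Its singularities are the rational double points given by the root system of $H^\perp$.
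\end{itemize}
Statement (K2) is a consequence of the crystalline Torelli theorem with ample cones. The crystalline period extends over $k[[t]]$ because Ogus' period space is proper. As ample cone of the special fiber one may prescribe any chamber contained in the ample cone of the generic fiber, and we choose one with $H$ in its closure.

\subsection{The crystalline period of a Morse form}

\begin{proposition}\label{propK}
Let $f$ be a marked Morse form. For a suitable labeling of the pairs $R_i,R_i'$, we have
\begin{equation}\label{eqK}
K=\Lambda\oplus k(u_1+e_1)\oplus k(u_2+e_2),
\end{equation}
where $u_1,u_2\in V$ are isotropic, orthogonal to $\Lambda$, and satisfy $\langle u_1,u_2\rangle=-1$. In particular $K\cap V=\Lambda$.
\end{proposition}

\begin{proof}
We first show that $\Lambda\subset K$. On $\overline X$ we have $df=0$. Away from $Z$, the quotient of $\Omega^1_Q$ by the line spanned by $df$ is $\omega_Q\otimes L^3=L$. So each $l\in E$ defines a regular $1$-form
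$$\theta_l=l\,dx/f_y=-l\,dy/f_x$$
on the smooth locus of $\overline X$. It is closed, because $d\theta_l$ is the pull-back of a rational $2$-form under an inseparable map.

Near $P_i$ choose \'etale coordinates with $f=f(P_i)+uv$, and write $\Omega=j\,du\wedge dv$. Then $j(P_i)^2=1/h(P_i)$ and $\theta_l=lj\,du/u$. The function $u$ vanishes to orders $1$ and $2$ along the two exceptional curves. So $\theta_l$ has logarithmic poles along them, with opposite constant residues $\pm l(P_i)/\eta_i$. We label the curves so that the residue along $R_i$ is $\rho(l)_i$.

Let $t_i,t_i'$ be local equations of $R_i,R_i'$. The locally defined forms
$$\theta_l-\sum_i\rho(l)_i\,d\log(t_i/t_i')$$
are regular and closed. Up to sign, their \v Cech coboundary is the cocycle representing $\sum\rho(l)_i\,c_1(r_i)$. This class therefore vanishes in $H^2_{dR}(X)$, and $\Lambda\subset K$.

By (K3), neither $e_1/3$ nor $e_2/3$ lies in $\NS(X)$. So $e_1,e_2\notin K$ by (K1). As $K$ is isotropic, it meets $ke_1\oplus ke_2$ trivially. Since $K=K^\perp$, the projection $K\to ke_1\oplus ke_2$ is then surjective. Its kernel has dimension $4$, so it equals $\Lambda$. This gives \eqref{eqK}, and the conditions on $u_1,u_2$ express the isotropy of $K$.
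\end{proof}

\begin{corollary}\label{cornec}
If $f$ is a marked Morse form with $f_{xy}\ne0$, then $\Lambda\in\calD^\circ$.
\end{corollary}

\begin{proof}
Condition (a) holds because $L$ is very ample and the $P_i$ are distinct.

By (K1), a rational vector of weight $3$ in $\Lambda$ would give a class in $\NS(X)$ that is a sum of minimal vectors from three different copies of $A_2^*$. This would be a root of $H^\perp$ outside $A_2^{\oplus10}$, contradicting (K3). So (b) holds.

Suppose that $\Lambda+F\Lambda$ is totally isotropic. The only isotropic lines in $\Lambda^\perp/\Lambda$, where $\Lambda^\perp$ is taken in $V$, are spanned by $u_1$ and $u_2$. So we may assume that $\Lambda+F\Lambda=\Lambda+ku_1$. Then $K+FK$ contains $u_1$, and hence $e_1$. Counting dimensions,
$$K+ke_1=K+FK=FK+ke_1.$$
Thus $K+ke_1$ is $F$-stable. So is its orthogonal complement $K\cap e_1^\perp$, and so is $K\cap e_1^\perp\cap V=\Lambda$. This contradicts $\Lambda\in\calD$, and proves (c).
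\end{proof}

\section{The comparison of the moduli space and the period model}\label{sectcompare}

\subsection{The main result}

\begin{theorem}\label{mainthm}
The period map is an isomorphism $\widetilde M\cong\calP^\circ$. Consequently
$$M_4^\circ\cong\calP^\circ/W.$$
\end{theorem}

\begin{proof}
By Proposition \ref{proptorelli} and Corollary \ref{cornec}, $\Phi$ is an open immersion into $\calP^\circ$. Adding cubes to $f$ moves $w$ through its whole coset modulo $F\Lambda$, and the curve is smooth exactly when all $w_i\neq0$. So it suffices to show that every $\Lambda_0\in\calD^\circ$ comes from a marked Morse form. Such a form has $f_{xy}\ne0$ by \eqref{eqkey}.

The image of $\Phi$ is dense, by Proposition \ref{propD}. Put $R=k[[t]]$. We can choose $\Lambda\in\calD(R)$ with special fiber $\Lambda_0$, whose generic fiber comes from a marked Morse form $f$ over $k((t))$. We allow finite extensions of $R$ throughout. By (K2), the $K3$ surface of $f$ extends to a smooth family $\calX$ over $R$ such that $H$ is nef on the special fiber $X_0$. The kernel of $c_1$ has dimension $6$ on both fibers. It is therefore a direct summand $K\subset\overline N\otimes R$, whose reduction $K_0$ is the kernel for $X_0$.

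\emph{Step 1: $K_0$ has the form \eqref{eqK}.} Choose isotropic vectors $u_1,u_2\in V\otimes R$, orthogonal to $\Lambda$, with $\langle u_1,u_2\rangle=-1$. After possibly exchanging them, Proposition \ref{propK} shows that the generic fiber of $K$ is spanned by
$$\Lambda,\qquad u_1+se_1,\qquad u_2+s^{-1}e_2$$
for some $s\in k((t))^*$. Let $M=\Lambda+F\Lambda$, a direct summand of $V\otimes R$ of rank $5$. On the generic fiber we have $K+FK=K+M$, since both have dimension $7$. So modulo $M$, the vector $Fu_1+s^3e_1$ is a combination of $u_1+se_1$ and $u_2+s^{-1}e_2$. Comparing the coefficients of $e_1$ and $e_2$ gives
$$Fu_1\equiv s^2u_1\pmod M.$$
By (c), $M_0$ is not totally isotropic. It therefore equals neither $\Lambda_0+ku_1$ nor $F(\Lambda_0+ku_1)$. Hence both $u_1$ and $Fu_1$ have nonzero reduction in $V/M_0$, and $s$ is a unit. It follows that
\begin{equation}\label{eqK0}
K_0\cap V=\Lambda_0,\qquad K_0\cap(ke_1\oplus ke_2)=0.
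\end{equation}

\emph{Step 2: the projective model of $X_0$.} Write a class in $\NS(X_0)\subset N^*$ as
$$D=\tfrac13(ae_1+be_2)+\delta,\qquad a,b\in\mathbb Z,\quad\delta\in(A_2^*)^{\oplus10},$$
and let $\beta\in\bF_3^{10}$ be the class of $3\delta$. Then
$$D\cdot H=a+b,\qquad D^2=\tfrac23ab+\delta^2,\qquad-\delta^2\in\tfrac23\wt(\beta)+2\mathbb Z_{\ge0}.$$
By (K1), $ae_1+be_2+\beta\in K_0$. In particular $\beta$ is orthogonal to $\Lambda_0$.

Suppose that $D^2=0$ and $a+b\in\{1,2\}$. Then $ab\in\{0,1\}$. If $ab=0$, then $\delta=0$, which contradicts \eqref{eqK0}. If $ab=1$, then $\beta$ has weight $1$, which contradicts (a). So there is no such class.

Suppose that $D^2=-2$ and $a+b=0$. Then $-\delta^2=2-\frac23a^2$, so $|a|\le1$. If $a=\pm1$, then $\beta$ has weight $2$, which contradicts (a). If $a=0$, then $\beta$ has weight $0$ or $3$, and lies in $\Lambda_0$ by \eqref{eqK0}. By (b) we get $\beta=0$, so $D\in A_2^{\oplus10}$.

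By (K3), $|H|$ maps $X_0$ onto a $(2,3)$-complete intersection $\overline X_0$ whose singularities are ten points of type $A_2$.

\emph{Step 3: $\overline X_0$ is the triple cover defined by a Morse form.} The modules $H^0(\calX,mH)$ are free and commute with base change. Let $S=H^0(\calX,H)$. The map $\Sym^mS\to H^0(\calX,mH)$ is surjective, because it is so modulo $t$. Its kernel therefore reduces to the space of equations of $\overline X_0$ of degree $m$.

Let $E'\subset S$ be the direct summand of rank $4$ whose generic fiber is $E\otimes k((t))$, and write $S=E'\oplus Rz'$. On the generic fiber $z'=cz+g$, with $c\ne0$ and $g\in E\otimes k((t))$, so $(z')^3=c^3f+g^3$. Hence the quadric $q$ lies in $\Sym^2E'$, and modulo $q$ the cubic can be taken to be $\epsilon(z')^3-f'$, with $\epsilon\in R$ and $f'\in\Sym^3E'$. The surface $\overline X_0$ is not a cone, so $\epsilon$ is a unit. We may take $\epsilon=1$. Thus $\overline X_0$ is the cover $(z')^3=f_0'$ of an integral quadric $Q_0\subset\bP^3$.

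Suppose that $Q_0$ is singular. The point of $\overline X_0$ over the vertex $P$ is a hypersurface singularity, so $f_0'-f_0'(P)$ is part of a system of local coordinates on $\bP^3$. Call the other two coordinates $u,v$. The surface then has a local equation in the ideal $(u,v,\zeta^3)^2$ of $k[[u,v,\zeta]]$. If the quadratic part of this equation has rank $2$, completing the square puts it in the form $uv+O(\zeta^6)$. So the singularity is not of type $A_2$, a contradiction.

Hence $Q_0$ is smooth, and the quadric $q=0$ is isomorphic to $Q_R$. Each critical point of $f_0'$ lies under an $A_2$ singularity, so it is nondegenerate. Thus $f_0'$ is Morse. On the generic fiber, $f'$ differs from $f$ by an automorphism of $Q$, a scalar and a cube, so it has a marking with subspace $\Lambda$. This marking extends over $R$, because the critical scheme is \'etale and the Hessians are units. Its special fiber has subspace $\Lambda_0$.
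\end{proof}

\begin{remark}
The curves in a fiber of $\calP^\circ\to\calD^\circ$ are the smooth members of the family $f+g^3$, and they have the same $K3$ surface. Thus in characteristic $3$ Kondo's construction factors through the fivefold $\calD^\circ/W$. The vector $w$ supplies the four missing moduli.
\end{remark}

\subsection{The $3$-rank stratification}
Recall that the $a$-number of a curve is the dimension of the kernel of its Cartier operator, and that its $3$-rank is the rank of a high power of this operator.

\begin{theorem}\label{thmcartier}
Let $C$ be a curve in $M_4^\circ$ with period $(\Lambda,[w])$.
\begin{enumerate}
\item Under the isomorphism $H^0(C,\omega_C)\cong\Lambda$, the Cartier operator is $F^{-1}\circ\pi$, where $\pi:F\Lambda\oplus kw\to F\Lambda$ is the projection. In particular, $C$ has $a$-number at most $1$.
\item The $3$-rank of $C$ is $4-n$, where $n\geq0$ is the least integer with $F^nw\notin\Lambda$.
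\end{enumerate}
Moreover, for $0\le r\le3$ the curves of $3$-rank at most $r$ form an irreducible subvariety of $M_4^\circ$ of dimension $5+r$. It is defined by the condition $w,Fw,\dots,F^{3-r}w\in\Lambda$.
\end{theorem}

\begin{proof}
Part (1) restates \eqref{eqkey}. It shows that $\calC^{-1}(T)=\Lambda\cap(FT+kw)$ for every subspace $T\subset\Lambda$. Since $w\notin F\Lambda$, no $F$-stable subspace of $\Lambda$ contains $w$. So $n$ is finite and $w,\dots,F^{n-1}w$ are independent. By induction, $\ker\calC^j$ is spanned by $w,\dots,F^{j-1}w$ for $j\le n$, and $\ker\calC^{n+1}=\ker\calC^n$. This proves (2).

The locus of $3$-rank at most $r$ is therefore given by $w\in\Lambda^{(3-r)}$. By \eqref{eqflag} and (d), its fibers over $\calD$ have dimension at most $r$. Over $\calD'$, in the notation of Proposition \ref{propD}, the space $\Lambda^{(3-r)}$ is spanned by $v,\dots,F^rv$. So this part of the locus is the image of an open subset of $Y\times\bP^r$. It is nonempty, because $w=v$ satisfies (d) whenever $\Lambda\in\calD'\cap\calD^\circ$. The rest of the locus has dimension at most $4+r$. Every component has dimension $5+r$ by Faber and van der Geer \cite{fvdg}, so the locus is irreducible.
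\end{proof}

For numbers $t_1,\dots,t_{10}$, write $p_m=\sum t_i^m$.

\begin{corollary}\label{corzero}
Sending a curve to the ten numbers $t_i=f(P_i)^2/h(P_i)^3$ gives a bijection between the curves of $3$-rank zero in $M_4^\circ$ and the sets of ten distinct nonzero elements of $k$, up to a common scalar, that satisfy
$$p_1=p_2=p_5=p_{14}=0,\qquad p_{41}\neq0.$$
These curves form a rational variety of dimension $5$.
\end{corollary}

\begin{proof}
We have $t_i=w_i^2$. Let $Y^\circ\subset Y$ be the open set where $\langle w,F^4w\rangle=p_{41}$ is nonzero and the $t_i$ are distinct and nonzero. By Theorem \ref{thmcartier}, a curve has $3$-rank zero exactly when $w,Fw,F^2w,F^3w$ is a basis of $\Lambda$. In that case $[w]\in Y$, and conditions (a) and (c) say that $[w]\in Y^\circ$.

Conversely, let $[w]\in Y^\circ$, and let $\Lambda$ be the span of $w,\dots,F^3w$. This subspace is totally isotropic, so it does not contain $F^4w$. Hence $w,\dots,F^4w$ are independent. It follows that $\Lambda\in\calD$ and that (a), (c) and (d) hold. The operator $F^{-1}\pi$ is nilpotent on $\Lambda$ and fixes every rational vector of $\Lambda$, so (b) holds as well. By Theorem \ref{mainthm}, the reduced locus of $3$-rank zero in $\widetilde M$ is isomorphic to $Y^\circ$. Dividing by $W$ gives the bijection.

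The variety $Y$ is irreducible and spans $\bP^9$, so $W/\{\pm1\}$ acts generically freely on it. The locus in $M_4^\circ$ is therefore birational to the image of $Y$ in $\bP^9/W=\bP(1,2,\dots,10)$. The coordinates on this space are the elementary symmetric functions $\sigma_j$ of the $t_i$. By Newton's identities, the equations $p_1=p_2=p_5=0$ become $\sigma_1=\sigma_2=\sigma_5=0$. The equation $p_{14}=0$ then becomes
$$\sigma_4\sigma_{10}=\sigma_7^2-\sigma_6\sigma_8+\sigma_3^2\sigma_8-\sigma_3\sigma_4\sigma_7+\sigma_4^2\sigma_6.$$
This hypersurface is irreducible, and solving for $\sigma_{10}$ shows that it is birational to $\bP(3,4,6,7,8,9)$.
\end{proof}

The inverse of this bijection is explicit. Given the $t_i$, the ten points $(1:t_i:t_i^4:t_i^{13})$ of $\bP^3$ lie on a unique quadric, which is smooth. On this quadric there is a unique cubic form that is critical at the ten points and takes the value $t_i^{-1}$ at the vector $(1,t_i,t_i^4,t_i^{13})$. Its zero locus is the corresponding smooth genus four curve of $3$-rank zero.

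\begin{thebibliography}{99}

\bibitem{achter} J. Achter, \emph{Arithmetic occult period maps}, Algebr. Geom. \textbf{7} (2020).

\bibitem{adllz} K. Ascher, K. DeVleming, H. Luo, Y. Liu and J. Zhao, \emph{Birational geometry of K-moduli spaces of genus four curves}, arXiv:2611.10415.

\bibitem{bl} D. Bragg and M. Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem{cmjl} S. Casalaina-Martin, D. Jensen and R. Laza, \emph{The geometry of the ball quotient model of the moduli space of genus four curves}, Contemp. Math. \textbf{564} (2012).

\bibitem{fvdg} C. Faber and G. van der Geer, \emph{Complete subvarieties of moduli spaces and the Prym map}, J. Reine Angew. Math. \textbf{573} (2004).

\bibitem{kollar} J. Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem{kondo} S. Kondo, \emph{The moduli space of curves of genus 4 and Deligne--Mostow's complex reflection groups}, Adv. Stud. Pure Math. \textbf{36} (2002).

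\bibitem{kr} S. Kudla and M. Rapoport, \emph{On occult period maps}, Pacific J. Math. \textbf{260} (2012).

\bibitem{nr} E. Nart and C. Ritzenthaler, \emph{Non-hyperelliptic curves of genus three over finite fields of characteristic two}, J. Number Theory \textbf{116} (2006).

\bibitem{ogus79} A. Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979).

\bibitem{ogus83} A. Ogus, \emph{A crystalline Torelli theorem for supersingular K3 surfaces}, Arithmetic and Geometry II, Progr. Math. \textbf{36} (1983).

\bibitem{sd} B. Saint-Donat, \emph{Projective models of K-3 surfaces}, Amer. J. Math. \textbf{96} (1974).

\bibitem{sz} I. Shimada and D.-Q. Zhang, \emph{K3 surfaces with ten cusps}, Contemp. Math. \textbf{422} (2007); arXiv:math/0411425.

\bibitem{sv} K.-O. St\"ohr and J. F. Voloch, \emph{A formula for the Cartier operator on plane algebraic curves}, J. Reine Angew. Math. \textbf{377} (1987).

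\bibitem{wall} C. T. C. Wall, \emph{Quartic curves in characteristic 2}, Math. Proc. Cambridge Philos. Soc. \textbf{117} (1995).

\end{thebibliography}
\end{document}
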